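\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{On the existence of nondegenerate integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every closed symplectic manifold carries a smooth completely integrable system, but the general construction produces very degenerate singularities. We show that degenerate singularities cannot always be avoided. If a closed symplectic $4$-manifold carries an integrable system with only nondegenerate singular points, then every homomorphism from its fundamental group to a torsion-free hyperbolic group kills the fundamental class. Hence compact complex hyperbolic surfaces and their blow-ups carry no such system, whatever the symplectic form. The same holds for the $4$-torus with almost every constant symplectic form. In higher dimensions we obtain these obstructions for systems that satisfy Zung's non-splitting condition.
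\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Complete integrability restricts topology. Kozlov \cite{Kozlov} showed that a closed surface of genus at least two has no analytically integrable geodesic flow, and Taimanov \cite{Taimanov} found obstructions for configuration spaces of higher dimension. Fomenko proved that the regular energy levels of a system with two degrees of freedom and a Bott integral are graph manifolds \cite{Fomenko,BF}. The generalization of Morse singularities to integrable systems is the notion of a nondegenerate singular point. Its local theory is due to Eliasson \cite{Eliasson} (see also \cite{MZ}), and its semi-local theory to Zung \cite{Zung1}. When hyperbolic singularities are forbidden there are strong classification results, among them those for toric manifolds \cite{Delzant} and for closed almost toric $4$-manifolds \cite{LS}. General references are \cite{BF,BO}.

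\subsection{The existence problem}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. An \textbf{integrable system} on $M$ is a smooth map
\[
F=(f_1,\dots,f_n)\colon M\to\R^n
\]
whose components Poisson commute and are independent on a dense set. We call it \textbf{nondegenerate} if all its singular points are nondegenerate in the usual sense \cite{BF,Zung1}. Elliptic, hyperbolic and focus-focus components are all allowed, and a level set may contain any number of singular orbits.

Fomenko observed that every $(M,\omega)$ carries an integrable system \cite{Fomenko}. One packs $M$ with Darboux balls and uses functions that are flat along their boundaries. Existence therefore becomes a real question only when the singularities are restricted:
\begin{quote}
\emph{Does every closed symplectic manifold carry a nondegenerate integrable system?}
\end{quote}
We refer to \cite{Fomenko,Zung2,BMMT} for the circle of problems to which this question belongs. Morse functions give a positive answer for surfaces and for products of surfaces. The results quoted above do not decide the general case, since they concern a prescribed kind of Hamiltonian, a single energy level, or systems without hyperbolic points. We know of no earlier obstruction that allows hyperbolic points and depends on $(M,\omega)$ alone. In this paper we show that the answer is negative.

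\subsection{An obstruction from the fundamental group}
A group $G$ is \textbf{admissible} if it is torsion-free and each nontrivial element lies in exactly one maximal cyclic subgroup. The groups $\Z^k$ are admissible. So are torsion-free hyperbolic groups, because in them the centralizer of a nontrivial element is cyclic \cite[III.$\Gamma$.3]{BH}. The trivial group counts as cyclic.

A homomorphism $\varphi\colon\pi_1(M)\to G$ to an admissible group is \textbf{atoroidal} if, for every map $T^2\to M$ of zero symplectic area, the image of $\pi_1(T^2)$ in $G$ is cyclic. We write $\varphi_*\colon H_j(M;\Z)\to H_j(G;\Z)$ for the induced map.

\begin{theorem}\label{Thm:main}
Let $(M,\omega)$ be a closed connected symplectic $4$-manifold that carries a nondegenerate integrable system. Then $\varphi_*[M]=0$ in $H_4(G;\Z)$ for every atoroidal homomorphism $\varphi\colon\pi_1(M)\to G$.
\end{theorem}

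\begin{corollary}\label{Cor:main}
There is no nondegenerate integrable system on
\begin{enumerate}
\item a closed symplectic $4$-manifold that maps with nonzero degree to a closed oriented negatively curved $4$-manifold;
\item the torus $\R^4/\Z^4$ with a constant symplectic form that has no rational Lagrangian plane.
\end{enumerate}
\end{corollary}

Part (1) is a purely topological obstruction. It applies to compact quotients of the complex $2$-ball, such as the fake projective planes, and to their blow-ups. Part (2) shows that on a fixed manifold the answer can depend on the symplectic form.

\subsection{Outline of the paper}
Section \ref{Sec:pre} contains a vanishing criterion (Proposition \ref{Prop:cover}). It concerns maps $M\to\R^d$ whose level sets have neighbourhoods with fundamental groups that are virtually products of free groups. It is modelled on Gromov's vanishing theorem for amenable covers \cite{Gromov}. Our groups are far from amenable, and we use instead a canonical free quotient through which $\varphi$ factors.

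In Section \ref{Sec:nonsplit} we combine this criterion with Zung's decomposition theorem \cite{Zung1}. This gives the obstruction in every dimension $2n\geqslant4$ under the non-splitting condition (Theorem \ref{Thm:nonsplit}).

Sections \ref{Sec:complexes} and \ref{Sec:general} remove that condition in dimension four. The difficulty comes from level sets through saddle-saddle points over which three or more branches of the bifurcation diagram meet. It is known that singularities violating the non-splitting condition may fall apart under perturbation \cite{BO}. We use a purely topological perturbation, which moves the branches into general position. The new map need not be an integrable system. However, its level sets still carry enough vector fields to determine their fundamental groups (Proposition \ref{Prop:perturb}). The examples are treated in Section \ref{Sec:examples}.

Two related questions are not settled here. We do not remove the non-splitting condition in dimensions greater than four, and we do not treat real-analytic systems with arbitrary degenerate singularities.

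\section{Preliminaries}\label{Sec:pre}

Throughout the paper, $\varphi\colon\pi_1(M)\to G$ is an atoroidal homomorphism. A \textbf{leaf} of a continuous map is a connected component of one of its level sets. For an integrable system $F$ and $\ell\in(\R^n)^*$, we denote by $X_\ell$ the Hamiltonian vector field of $\ell F=\ell\circ F$.

\subsection{Nondegenerate singular points}
We use nondegeneracy through the following normal form.

\begin{theorem}[\cite{Eliasson,MZ}]\label{Thm:normal}
Let $F$ be nondegenerate and $p\in M$. There are Darboux coordinates centred at $p$ and a map $q=(q_1,\dots,q_n)$ made of blocks
\[
y_k,\qquad x_k^2+y_k^2,\qquad x_ky_k,\qquad
(x_ky_k+x_{k+1}y_{k+1},\ x_ky_{k+1}-x_{k+1}y_k)
\]
with the following properties near $p$. One has $\{f_i,q_k\}=0$ for all $i,k$, the maps $F$ and $q$ have the same critical points, and the level set of $F$ through $p$ is $q^{-1}(0)$.
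\end{theorem}

The four kinds of blocks are called regular, elliptic, hyperbolic and focus-focus.

\begin{lemma}\label{Lem:nbhd}
Each leaf of a nondegenerate system has arbitrarily small open neighbourhoods that deformation retract onto it, and $\omega$ is exact on these neighbourhoods.
\end{lemma}

\begin{proof}
In the coordinates of Theorem \ref{Thm:normal}, the leaf is a finite union of isotropic linear subspaces. It is therefore Whitney stratified, and so it is a subcomplex of a triangulation of $M$ \cite{Goresky}. Regular neighbourhoods give the first assertion. The leaf is glued from finitely many compact isotropic manifolds with corners. Hence its second homology is represented by smooth cycles on which $\omega$ vanishes.
\end{proof}

The first assertion uses only the smooth local models. We shall also apply it to leaves of other maps with the same models.

\subsection{Free quotients of virtual products}
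A \textbf{virtual product} is a group with a finite index subgroup isomorphic to a direct product of finitely many finitely generated free groups. Infinite cyclic and trivial factors are allowed.

Let $\psi\colon\Gamma\to G$ be a homomorphism to an admissible group such that
\begin{equation}\label{Eq:commuting}
\text{any two commuting elements of $\Gamma$ generate a subgroup with cyclic image.}
\end{equation}
Admissibility has two consequences.
\begin{enumerate}
\item[(A)] If $\psi(\gamma)\neq1$, then the centralizer of $\gamma$ is mapped into the maximal cyclic subgroup containing $\psi(\gamma)$.
\item[(B)] If a finite index subgroup of $H\subset\Gamma$ has cyclic image, then so does $H$.
\end{enumerate}
For (B), note that a nontrivial element of $G$ lies in the same maximal cyclic subgroup as each of its positive powers.

Call $\gamma\in\Gamma$ \textbf{negligible} if the centralizer of some positive power of $\gamma$ has non-cyclic image. Since $G$ is torsion-free, (A) shows that negligible elements lie in $\ker\psi$. Define a normal subgroup $K(\Gamma)\subset\ker\psi$ by
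\[
K(\Gamma)=
\begin{cases}
\ker\psi&\text{if $\psi(\Gamma)$ is cyclic,}\\
\langle\text{negligible elements}\rangle&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{Lem:free}
Let $\Gamma$ be a virtual product and let $\psi$ satisfy \eqref{Eq:commuting}.
\begin{enumerate}
\item The group $\Gamma/K(\Gamma)$ is free.
\item Let $\theta\colon\Gamma'\to\Gamma$ be a homomorphism such that $\psi\theta$ has non-cyclic image. Then $\theta(K(\Gamma'))\subset K(\Gamma)$, where $K(\Gamma')$ is defined by $\psi\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) holds because $\theta$ sends negligible elements to negligible elements. Part (1) is clear if $\psi(\Gamma)$ is cyclic, so assume that it is not.

Let $\Gamma_0=H_1\times\dots\times H_m$ have finite index in $\Gamma$, with each $H_i$ free. Suppose that elements $a,b$ of two different factors have nontrivial images. They commute, and each factor centralizes $a$ or $b$. Then $\psi(\Gamma)$ is cyclic by (A) and (B), a contradiction. After renumbering, $\psi$ therefore kills $H'=H_2\times\dots\times H_m$, and $\psi(H_1)$ is non-cyclic.

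An element $(h,h')\in H_1\times H'$ is negligible exactly when $h=1$. Indeed, if $h=1$, its centralizer contains $H_1$. If $h\neq1$, every positive power of $h$ has cyclic centralizer in $H_1$, and we apply (B).

Let $\Gamma_1$ be the normal core of $\Gamma_0$ and put $L=\Gamma_1\cap H'$. This is the set of negligible elements of $\Gamma_1$, so it is normal in $\Gamma$. The group $\Gamma_1/L$ embeds in $H_1$, and hence $\Gamma/L$ is finitely generated and virtually free. Moreover, an element of $\Gamma$ is negligible exactly when it has finite order modulo $L$. By \cite{KPS}, $\Gamma/L$ is the fundamental group of a finite graph of finite groups. Its quotient by the subgroup generated by torsion elements is the fundamental group of the underlying graph, which is free.
\end{proof}

\subsection{Thin covers}

\begin{definition}
An open set $U\subset M$ is \textbf{thin} if $\omega$ is exact on $U$ and the fundamental group of each component of $U$ is a virtual product.
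\end{definition}

Two commuting loops in a thin set $U$ span a torus of zero area. Thus $\pi_1(U,x)\to G$ satisfies \eqref{Eq:commuting} for every $x\in U$.

The \textbf{star} of a member $W$ of a family $\cU$ of nonempty sets is the union of the members that meet $W$. We write $\cU\prec\cU'$ if the star of each member of $\cU$ lies in a member of $\cU'$.

For a continuous map $P\colon M\to\R^d$, let $B$ be the space of leaves and $\mathrm{pr}\colon M\to B$ the quotient map. The space $B$ is compact and metrizable, and $B\to\R^d$ has totally disconnected fibres \cite{Whyburn}. Therefore $B$ has covering dimension at most $d$ \cite{HW}.

\begin{proposition}\label{Prop:cover}
Let $P\colon M\to\R^d$ be continuous, and let $\cU_d\prec\dots\prec\cU_0$ be families of thin open sets. Assume that every leaf of $P$ lies in a member of $\cU_d$. Then $\varphi_*$ vanishes on $H_j(M;\Z)$ for $j>d+1$.
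\end{proposition}

\begin{proof}
We proceed in three steps.

$\bullet$ \emph{A nested system of thin sets.} The map $\mathrm{pr}$ is closed, so every neighbourhood of a leaf contains the preimage of an open set around the corresponding point of $B$. Since $\dim B\leqslant d$, we obtain a finite open cover of $M$ that refines $\cU_d$ and has a nerve of dimension at most $d$. For a simplex $\sigma$ of the nerve, let $V_\sigma$ be the corresponding intersection.

By descending induction on the dimension, we choose $U_\sigma\in\cU_{\dim\sigma}$ such that
\[
V_\sigma\subset U_\sigma,\qquad U_\sigma\subset U_\tau\quad\text{if }\tau\subset\sigma.
\]
This is possible in dimension $d$. Let $\dim\tau=i-1$, and choose $W\in\cU_i$ containing $V_\tau$. If $\sigma\supset\tau$ has dimension $i$, then $U_\sigma$ meets $W$. So we may take for $U_\tau$ a member of $\cU_{i-1}$ containing the star of $W$.

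$\bullet$ \emph{Free groups attached to chains.} For a chain $c=(\sigma_0\subsetneq\dots\subsetneq\sigma_k)$, put $V_c=V_{\sigma_k}$. For $x\in V_c$, put $\Gamma_i=\pi_1(U_{\sigma_i},x)$. We have homomorphisms
\[
\pi_1(V_c,x)\to\Gamma_k\to\dots\to\Gamma_0\to G.
\]
Let $K_i\subset\pi_1(V_c,x)$ be the preimage of $K(\Gamma_i)$, and let $K_c(x)=\bigcap_iK_i$.

If every $\Gamma_i$ has cyclic image in $G$, then all $K_i$ coincide. Otherwise let $i_0$ be the largest index for which the image is non-cyclic. For $i<i_0$ we have $K_{i_0}\subset K_i$ by Lemma \ref{Lem:free}(2). For $i>i_0$ the same inclusion holds, because $K_i$ is the whole kernel of $\pi_1(V_c,x)\to G$. In both cases $K_c(x)$ is one of the $K_i$. Hence $\pi_1(V_c,x)/K_c(x)$ is a subgroup of a free group, and so it is free.

$\bullet$ \emph{Factorization of $\varphi_*$.} The subgroups $K_c(x)$ are preserved under change of base point. Let $\cG_c$ be the quotient of the fundamental groupoid of $V_c$ by them. Let $\cG$ be the quotient of the fundamental groupoid of $M$ by $\ker\varphi$. For a subchain $c'\subset c$, the inclusion $V_c\subset V_{c'}$ sends $K_c(x)$ into $K_{c'}(x)$. We thus have maps of simplicial sets, natural in $c$,
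\[
\mathrm{Sing}(V_c)\to B\cG_c\to B\cG .
\]

Form the two double complexes whose $k$-th columns are $\bigoplus_cC_*(V_c)$ and $\bigoplus_cC_*(B\cG_c)$, where $c$ runs over the chains with $k+1$ terms. The first computes $H_*(M)$ \cite[\S4]{Segal}. In the second we have $k\leqslant d$, and each column has homology only in degrees $0$ and $1$. Its homology therefore vanishes above degree $d+1$. Finally, $B\cG$ is a classifying space of $\varphi(\pi_1(M))$. So $\varphi_*$ factors through the homology of the second double complex.
\end{proof}

The following lemma supplies the required families.

\begin{lemma}\label{Lem:small}
Let $P\colon M\to\R^d$ be continuous and $\delta>0$. Let $Z$ be a compact union of leaves, each of which has arbitrarily small connected thin neighbourhoods. Then there are families $\cS_d\prec\dots\prec\cS_0$ of connected thin open sets such that every leaf in $Z$ lies in a member of $\cS_d$, and $P$ has oscillation less than $\delta$ on every member.
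\end{lemma}

\begin{proof}
Fix a metric on $B$. Given $\delta_i>0$, choose for each leaf in $Z$ a connected thin neighbourhood on which $P$ has oscillation less than $\delta$ and whose image in $B$ has diameter less than $\delta_i$. These sets form $\cS_i$. By compactness there is $\lambda_i>0$ with the following property: if a subset of $B$ has diameter less than $\lambda_i$ and meets $\mathrm{pr}(Z)$, then its preimage lies in a member of $\cS_i$. Start with $\delta_0=1$ and continue with $\delta_{i+1}=\lambda_i/4$.
\end{proof}

\section{The non-splitting case}\label{Sec:nonsplit}

We recall Zung's decomposition theorem \cite{Zung1} (see also \cite{BF}). Consider a leaf of a nondegenerate system that satisfies the non-splitting condition, which is called topological stability in \cite{Zung1}. Then a saturated neighbourhood of the leaf, with its partition into leaves, is homeomorphic to the quotient of a direct product by a free action of a finite group. The factors are a regular torus fibration, elliptic and hyperbolic singularities with one degree of freedom, and focus-focus singularities with two degrees of freedom.

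In particular, the leaf is finitely covered by a product of a torus, finite graphs and pinched $2$-tori. Its fundamental group is therefore a virtual product.

\begin{theorem}\label{Thm:nonsplit}
Suppose that $(M^{2n},\omega)$ carries a nondegenerate integrable system all of whose leaves satisfy the non-splitting condition. Then $\varphi_*$ vanishes on $H_j(M;\Z)$ for $j>n+1$. In particular, $\varphi_*[M]=0$ if $n\geqslant2$.
\end{theorem}

\begin{proof}
By Zung's theorem and Lemma \ref{Lem:nbhd}, every leaf has arbitrarily small connected thin neighbourhoods. Apply Lemma \ref{Lem:small} with $P=F$ and $Z=M$, and then Proposition \ref{Prop:cover}.
\end{proof}

\section{Fundamental groups of saddle complexes}\label{Sec:complexes}

\textbf{Convention.} In this section and the next one, $\dim M=4$.

\subsection{Saddle complexes}
Let $C=\{xy=0\}\subset\R^2$.

\begin{definition}
A \textbf{saddle complex} is a compact connected subset $\Psi\subset M$ which, in smooth coordinates around each of its points, is one of the following:
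\begin{enumerate}
\item a plane;
\item $\R\times\{0\}\times C$ (an \textbf{edge point});
\item $C\times C$ (a \textbf{vertex});
\item a union of two transverse planes (a \textbf{node}).
\end{enumerate}
We also require that the set of points of type (1) be orientable, and that the four half-sheets at the edge points be given a continuously varying cyclic order.
\end{definition}

Cut $\Psi$ along its edges and separate the two sheets at each node. The result is a finite union of compact connected orientable surfaces with corners, which we call the \textbf{pieces} of $\Psi$. Their corners correspond to the quadrants at the vertices. A \textbf{vector field} on $\Psi$ will mean a continuous vector field that is tangent to the pieces and to the edges.

\subsection{Complexes without vertices}

\begin{lemma}\label{Lem:novertex}
Let $\Psi$ be a saddle complex without vertices. Suppose that it has a vector field which vanishes only at the nodes and has index one there on each sheet. Then $\pi_1(\Psi)$ is a virtual product.
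\end{lemma}

\begin{proof}
By the Poincar\'e--Hopf theorem, each piece has Euler characteristic zero once its nodal points are removed. So either $\Psi$ is a torus, or every punctured piece is an annulus each of whose ends is a boundary circle or a node.

Consider the second case. The edge points form circles. The monodromy along such a circle preserves the cyclic order of the four half-sheets. Hence all boundary circles attached to it cover it with the same degree $k\in\{1,2,4\}$.

Now apply van Kampen's theorem. The core circles of all annuli generate the same normal cyclic subgroup $\langle z\rangle$ of $\pi_1(\Psi)$. The quotient is the free product of a free group with one group $\Z/k$ for each circle of edge points, so it is virtually free. If there is a node, then $z=1$. If there is none, then $z$ has infinite order. In that case a finite index subgroup of $\pi_1(\Psi)$ is a central extension of a free group by $\Z$, and such an extension is a direct product.
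\end{proof}

\begin{corollary}\label{Cor:ordinary}
If a leaf of a nondegenerate system contains no saddle-saddle point, then its fundamental group is a virtual product.
\end{corollary}

\begin{proof}
By Theorem \ref{Thm:normal}, the points with an elliptic block form an open and closed subset of the leaf. If this subset is nonempty, then the leaf is a finite graph.

Otherwise the leaf is a saddle complex without vertices. Its regular part is framed by the fields $X_\ell$. Near an edge point the critical set is a symplectic surface, and the orientation of its normal bundle gives the cyclic order. On each of the finitely many circles of edge points, $X_\ell$ vanishes only for $\ell$ in one line. For $\ell\neq0$ outside these lines, $X_\ell$ vanishes only at the focus-focus points. On each sheet through such a point its linear part is multiplication by a nonzero complex number. So Lemma \ref{Lem:novertex} applies.
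\end{proof}

\subsection{Complexes with vertices}
In coordinates $(x_1,y_1,x_2,y_2)$ at a vertex, we write
\[
\xi_k=x_k\partial_{x_k}-y_k\partial_{y_k},\qquad k=1,2.
\]

\begin{lemma}\label{Lem:vertex}
Let $\Psi$ be a saddle complex with at least one vertex and no nodes. Assume the following.
\begin{enumerate}
\item There are two embedded surfaces $D,D'\subset M$ with oriented normal bundles. Each edge lies in one of them, and its half-sheets are transverse to that surface and cyclically ordered by the normal orientation. At each vertex, $D=\{x_1=y_1=0\}$ and $D'=\{x_2=y_2=0\}$.
\item There are vector fields $Y_+,Y_-$ on $\Psi$ that vanish only at the vertices. At each vertex they are smooth, with linear parts $\lambda_1\xi_1\pm\lambda_2\xi_2$, where $\lambda_1\lambda_2\neq0$.
\end{enumerate}
Then $\pi_1(\Psi)$ is a virtual product.
\end{lemma}

\begin{proof}
Let $S$ be a piece with $c$ corners. At a corner, the linear part of $Y_+$ has the form $a\,v\partial_v+b\,w\partial_w$, where $v,w\geqslant0$ are coordinates on $S$. The Poincar\'e--Hopf formula for a field tangent to the boundary reads
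\[
\chi(S)-\frac c4=\frac14\sum_{\text{corners}}\operatorname{sign}(ab).
\]
(It follows from the Gauss--Bonnet formula for a metric with geodesic boundary and right angles.) Replacing $Y_+$ by $Y_-$ changes the sign of every term on the right. Hence $c=4\chi(S)$, and every piece that has a corner is a square.

A piece that shares an edge or a vertex with a square also has a corner. Since $\Psi$ is connected, all its pieces are squares. Thus $\Psi$ is a finite square complex in which every vertex link is the complete bipartite graph $K_{4,4}$. The universal cover of such a complex is a product $T\times T'$ of two $4$-valent trees \cite{BM,Wise}. Here $T$ corresponds to the edges in $D$, and $T'$ to those in $D'$. The group $\Gamma=\pi_1(\Psi)$ preserves both factors.

At a vertex, the four half-edges in $D$ are rays in the normal plane of $D'$, so they are cyclically ordered. The squares along an edge in $D'$ carry the order at one end to the order at the other. We obtain a $\Gamma$-invariant cyclic order at each vertex of $T$.

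An automorphism of $T$ that preserves these orders and fixes an oriented edge is the identity. So the image $\Lambda$ of $\Gamma$ in $\operatorname{Aut}(T)$ acts with finite stabilizers and finite quotient, and it is virtually free. The same holds for the image $\Lambda'$ in $\operatorname{Aut}(T')$. The group $\Lambda\times\Lambda'$ acts properly on $T\times T'$, and its subgroup $\Gamma$ acts cocompactly. Therefore $\Gamma$ has finite index in $\Lambda\times\Lambda'$ and contains a product of finite index free subgroups of the two factors.
\end{proof}

\section{The general case in dimension four}\label{Sec:general}

Let $F\colon M\to\R^2$ be nondegenerate. Saddle-saddle points are isolated, so only finitely many leaves contain one. Fix such a leaf $\Phi$ and take $F(\Phi)$ as the origin of $\R^2$. As in Corollary \ref{Cor:ordinary}, $\Phi$ contains no point with an elliptic block, and it is a saddle complex. Until Section \ref{Sec:proof} we work in a neighbourhood $N$ of $\Phi$ on which $\omega$ is exact, and we shrink $N$ when necessary.

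\subsection{The critical surfaces}
We first record a division property. If $ay+bx=0$ for smooth functions $a,b$, then $(a,b)=c\,(x,-y)$ for a smooth function $c$. Consequently:
\begin{itemize}
\item the vector fields annihilating $(t,xy)$ in coordinates $(s,t,x,y)$ form a free module with basis $\partial_s$, $x\partial_x-y\partial_y$;
\item the vector fields annihilating $(x_1y_1,x_2y_2)$ form a free module with basis $\xi_1,\xi_2$.
\end{itemize}
The same holds with smooth parameters.

\begin{lemma}\label{Lem:estimate}
Let $p$ be a vertex of $\Phi$, and let $q=(x_1y_1,x_2y_2)$ be as in Theorem \ref{Thm:normal}. There is an invertible matrix $A$ such that $F=Aq+O(|q|^2)$ near $p$, and $dF=A\,dq$ at the points of $\Phi$ near $p$.
\end{lemma}

\begin{proof}
Each $X_\ell$ annihilates $q$, so it is a smooth combination of $\xi_1$ and $\xi_2$. Thus $dF=a\,dq$ for a smooth matrix function $a$. The matrix $A=a(p)$ is invertible by nondegeneracy. The flows of $\xi_1,\xi_2$ preserve $dF$ and $dq$, and hence $a$. Every orbit in $q^{-1}(0)$ has $p$ in its closure, so $a=A$ on $q^{-1}(0)$.

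Consider a small box $|x_k|,|y_k|\leqslant b$. The flows move a dense set of its points to finitely many transversals, on each of which one of $x_1,y_1$ and one of $x_2,y_2$ is equal to $\pm b$. On such a transversal $q$ is a coordinate system, and $F$ has value $0$ and differential $A$ at $q=0$. Taylor's formula and continuity give the estimate.
\end{proof}

Near $\Phi$, the critical set of $F$ consists of the nodes and of an immersed symplectic surface whose double points are the vertices. The preimage of $\Phi$ in this surface is a compact graph. Let $E_1,\dots,E_m$ be its components, and let $D_j$ be a small neighbourhood of $E_j$ in the surface.

At an edge point, the covectors $\ell$ with $X_\ell=0$ form a line. This line is constant along the edge, which is an orbit. By Lemma \ref{Lem:estimate}, it is the same for the four half-edges in one branch at a vertex, and it is different for the two branches. So each $E_j$ determines one line $\R\ell_j$. Each $D_j$ is embedded, and every vertex lies in $D_i\cap D_j$ for a pair with $\ell_i,\ell_j$ independent. We may assume that the $D_j$ are closed in $N$.

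\subsection{Straightening the bifurcation diagram}

\begin{lemma}\label{Lem:straight}
After shrinking $N$, there is a smooth map $F_0\colon N\to\R^2$ such that
\begin{enumerate}
\item $F_0=F+O(|F|^2)$ and $F_0^{-1}(0)=\Phi$;
\item $F_0=F$ near each node, and $F_0=Aq$ near each vertex;
\item $\ell_jF_0$ and its differential vanish along $D_j$, and its normal Hessian there is nondegenerate and indefinite.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in\Phi$ we define a map $G_p$ on a small neighbourhood of $p$ that meets only those $D_j$ which contain $p$. At regular points and at nodes, put $G_p=F$. At vertices, put $G_p=Aq$.

At an edge point $p\in D_j$, write $F=(t,u)$ in linear coordinates with $u=\ell_jF$. Along $D_j$ the map $F$ has rank one, and $t|_{D_j}$ is a submersion. So $u=g(t)$ on $D_j$ near $p$, with $g(0)=g'(0)=0$. Moreover, $du=g'(t)\,dt$ as covectors of $M$ at the points of $D_j$. Put $G_p=(t,u-g(t))$.

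In every case $G_p=F+O(|F|^2)$, and $\ell_jG_p$ vanishes to second order along $D_j$. Both conditions survive gluing by a partition of unity. We choose the partition so that only one term is nonzero near each node and each vertex. This gives (1), (2) and the vanishing in (3).

At a vertex the Hessian is given by (2). At an edge point $p$, the map $F$ vanishes to second order on the hypersurface $\{t=0\}$, which is transverse to $D_j$. By (1), $\ell_jF_0$ and $u$ have the same Hessian at $p$ on this hypersurface. This proves (3) along $E_j$, and hence nearby.
\end{proof}

\subsection{Moving the branches into general position}
Choose numbers $c_j$ such that the lines $\{\ell_j=c_j\}\subset\R^2$ are distinct and no three of them have a common point. By gluing constant maps with a partition of unity, we obtain a smooth bounded map $h\colon N\to\R^2$ such that
\begin{itemize}
\item $\ell_jh=c_j$ near $D_j$, for every $j$;
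\item $h$ is constant near each vertex;
\item near each node, $h$ is a constant lying on none of the lines.
\end{itemize}
At a vertex, the first condition can be met because the two covectors involved are independent. Put
\[
F_\varepsilon=F_0+\varepsilon h .
\]

\begin{proposition}\label{Prop:perturb}
After shrinking $N$, there is $\varepsilon_0>0$ such that the following are saddle complexes whose fundamental groups are virtual products:
\begin{enumerate}
\item the compact leaves of $F_\varepsilon$, for $0<\varepsilon\leqslant\varepsilon_0$;
\item the compact leaves of $F_0$ other than $\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
The main point is to extend the fields $X_\ell|_\Phi$ to the leaves of $F_\varepsilon$.

$\bullet$ \emph{Local forms.} We have $dF_0=dF$ along $\Phi$. So for small $\varepsilon$, the map $F_\varepsilon$ is a submersion near each regular point of $\Phi$. Near a node or a vertex it differs from $F$ or $Aq$ by a constant. Near an edge point in $D_j$, Lemma \ref{Lem:straight}(3) and the Morse--Bott lemma give coordinates $(s,t,x,y)$, depending smoothly on $\varepsilon$, such that
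\begin{equation}\label{Eq:edge}
D_j=\{x=y=0\},\qquad \ell'F_\varepsilon=t,\qquad \ell_jF_\varepsilon=\varepsilon c_j+xy .
\end{equation}
Here $\ell'$ is any covector independent of $\ell_j$. Since $\Phi$ is compact, we may assume that finitely many of these charts cover $N$ for $|\varepsilon|\leqslant\varepsilon_0$.

$\bullet$ \emph{A vector bundle.} Away from the nodes, consider the vector fields on $N$ that depend on $\varepsilon$ and annihilate $F_\varepsilon$. By the division property, they are the sections of a rank two bundle $\cK$ over this part of $N\times[-\varepsilon_0,\varepsilon_0]$. We extend $\cK$ across the nodes by means of the frame given by the $X_\ell$.

The natural map $\cK\to TN$ is injective at regular points. Along $D_j$ there is a line subbundle $I_j\subset\cK$, spanned by the field $x\partial_x-y\partial_y$ in the normal coordinates of $D_j$. At a point of $D_j$ other than a vertex, $I_j$ is the kernel of $\cK\to TN$.

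$\bullet$ \emph{A frame along $\Phi$.} We claim that $X_\ell|_\Phi$ is a continuous section of $\cK$ over $\Phi\times\{0\}$. This needs checking only at edge points. In the coordinates \eqref{Eq:edge} with $\varepsilon=0$, we have $\Phi=\{t=0,\ xy=0\}$. The field $X_\ell$ is tangent to both sheets, so
\[
X_\ell=a\,\partial_s+b\,x\partial_x\ \text{ on }\{t=y=0\},\qquad
X_\ell=a'\partial_s-b'y\partial_y\ \text{ on }\{t=x=0\}.
\]
On the edge, $a=a'$. The flow of $X_\ell$ preserves $F$. By Lemma \ref{Lem:straight}(1), on $\{t=0\}$ it therefore changes the function $xy$ only by terms of order four in $(x,y)$. The quadratic term of $X_\ell(xy)|_{t=0}$ is $(b-b')xy$, so $b=b'$ on the edge. This proves the claim.

On an edge in $D_j$ we have $a=0$ and $b\neq0$ for $\ell=\ell_j$, while $a\neq0$ for $\ell\notin\R\ell_j$. Together with Lemma \ref{Lem:estimate}, this shows that $\ell\mapsto X_\ell$ trivializes $\cK$ along $\Phi$. Along $E_j$ it identifies $\R\ell_j$ with $I_j$.

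Extend this trivialization to continuous sections $Y_\ell$ of $\cK$, linear in $\ell$, with $Y_\ell=X_\ell$ near the nodes and the vertices. Fix $\ell_*\notin\bigcup_j\R\ell_j$. After shrinking $N$ and $\varepsilon_0$, the following open conditions hold everywhere:
\begin{enumerate}
\item[(a)] the $Y_\ell$ trivialize $\cK$;
\item[(b)] $Y_{\ell_*}\notin I_j$ along $D_j$, for every $j$;
\item[(c)] $Y_{\ell_i\pm\ell_j}\notin I_j$ along $D_j$, whenever $\ell_i$ and $\ell_j$ are independent.
\end{enumerate}

$\bullet$ \emph{The leaves.} Let $\Psi$ be a leaf as in the statement. By the local forms, by (a), and by the orientation of the normal bundles of the $D_j$, it is a saddle complex. If it has no vertex, then Lemma \ref{Lem:novertex} applies to $Y_{\ell_*}$.

Suppose that $\Psi$ contains a vertex in $D_i\cap D_j$. Then $\varepsilon>0$, and $F_\varepsilon(\Psi)$ is the intersection point of the lines $\{\ell_i=\varepsilon c_i\}$ and $\{\ell_j=\varepsilon c_j\}$. By the choice of the $c_k$ and of $h$, the leaf meets no other $D_k$ and contains no node. By (a) and (c), the fields $Y_\pm=Y_{\ell_i\pm\ell_j}$ vanish on $\Psi$ only at the vertices. At each vertex, $X_{\ell_i}$ and $X_{\ell_j}$ have linear parts $\lambda_1\xi_1$ and $\lambda_2\xi_2$, with $\lambda_1\lambda_2\neq0$. So Lemma \ref{Lem:vertex} applies with $D=D_i$ and $D'=D_j$.
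\end{proof}

Since $F_0^{-1}(0)=\Phi$ is compact, we may shrink $N$ once more so that $F_0$ is a proper map from $N$ to an open disc of radius $r_0$ about the origin. We shall have no control over the leaves in the region where $F_\varepsilon$ is joined to $F$. The next lemma provides thin sets that are large enough to contain them.

\begin{lemma}\label{Lem:disc}
Let $\Delta$ be an open round disc in the target of $F_0$. Suppose that $0\notin\Delta$ and that $\Delta$ meets at most one of the distinct lines $\ker\ell_j$. Then $F_0^{-1}(\Delta)$ is thin.
\end{lemma}

\begin{proof}
By Proposition \ref{Prop:perturb}(2), it suffices to show that $F_0^{-1}(\Delta)$ is homotopy equivalent to the level set over a point of $\Delta$. If $\Delta$ meets no line, then $F_0$ is a proper submersion over $\Delta$, and this is clear.

Otherwise choose orthonormal coordinates $(t,u)$ in which the line is $\{u=0\}$. Let $t_0$ be the first coordinate of the centre of $\Delta$. At each critical point over $\Delta$, the map $F_0$ has the form $(t,xy)$. Hence $\partial_t$ lifts to a vector field on $F_0^{-1}(\Delta)$, and its flow retracts this set onto the $3$-manifold $\{t=t_0\}$. On that manifold, $u$ is a proper Morse--Bott function to an interval containing $0$, with no critical value other than $0$. So the manifold is homotopy equivalent to $F_0^{-1}(t_0,0)$.
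\end{proof}

\subsection{Proof of the main theorem}\label{Sec:proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
We construct a map $P\colon M\to\R^2$ and three families satisfying the hypotheses of Proposition \ref{Prop:cover}. The map is obtained by modifying $F$ in disjoint neighbourhoods $N$ of the leaves that contain saddle-saddle points. We describe the construction near one such leaf, and perform it near each of them.

$\bullet$ \emph{The map $P$.} Choose $0<\kappa<1/2$ such that, for every $r>0$, a disc of radius $\kappa r$ whose centre has norm at least $2r$ meets at most one of the distinct lines $\ker\ell_j$. Put $\eta=\kappa/100$ and
\[
N(a)=\{x\in N:\ |F_0(x)|\leqslant ar\}.
\]
By Lemma \ref{Lem:straight}(1), we can fix $r<r_0/10$ so small that $|F-F_0|\leqslant\eta r$ on $N(9)$. Then fix $0<\varepsilon\leqslant\varepsilon_0$ with $\varepsilon|h|\leqslant\eta r$. Let $\chi\colon M\to[0,1]$ be continuous, equal to $1$ on $N(4)$ and to $0$ outside $N(5)$. Set
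\[
P=(1-\chi)F+\chi F_\varepsilon .
\]
Then $|P-F_0|\leqslant\eta r$ on $N(9)$. This has the following consequence.
\begin{itemize}
\item[($*$)] If a connected set meets $N(8)$ and $P$ has oscillation less than $\eta r$ on it, then it lies in the interior of $N(9)$, and $F_0$ has oscillation less than $3\eta r$ on it.
\end{itemize}

$\bullet$ \emph{Small thin sets.} Let $O$ be the union, over all the neighbourhoods $N$, of the sets
\[
\{x\in N(9):\ 3r<|P(x)|<6r\}.
\]
It is open, and by ($*$) it is a union of leaves of $P$. Put $Z=M\setminus O$.

Near a leaf in $Z$ we have either $P=F_\varepsilon$ or $P=F$. Such a leaf is therefore a compact leaf of $F_\varepsilon$, or a leaf of $F$ without saddle-saddle points. By Proposition \ref{Prop:perturb}, Corollary \ref{Cor:ordinary} and Lemma \ref{Lem:nbhd}, it has arbitrarily small connected thin neighbourhoods. Let $\cS_2\prec\cS_1\prec\cS_0$ be given by Lemma \ref{Lem:small}, with $\delta$ smaller than each of the finitely many numbers $\eta r$.

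$\bullet$ \emph{Large thin sets.} For $i=0,1,2$, put $\rho_i=5^{-i}\kappa r$. Note that $3\eta r<\rho_2$. Let $\cA_i$ consist of the nonempty sets
\[
F_0^{-1}\bigl(\Delta(y,\rho_i)\bigr),\qquad 2r\leqslant|y|\leqslant7r,
\]
in all the neighbourhoods $N$. Here $\Delta(y,\rho)$ is the open disc with centre $y$ and radius $\rho$. These sets are thin by Lemma \ref{Lem:disc}. By ($*$), every leaf in $O$ lies in a member of $\cA_2$. Put $\cU_i=\cS_i\cup\cA_i$. Then every leaf of $P$ lies in a member of $\cU_2$.

$\bullet$ \emph{The star condition.} Let $i\in\{1,2\}$ and $W\in\cU_i$. If $W$ meets no member of $\cA_i$, then $W\in\cS_i$. Its star in $\cU_i$ is then its star in $\cS_i$, which lies in a member of $\cS_{i-1}$.

If $W=F_0^{-1}(\Delta(y,\rho_i))$, then by ($*$) its star lies in $F_0^{-1}(\Delta(y,3\rho_i))$.

Finally, suppose that $W\in\cS_i$ meets $F_0^{-1}(\Delta(y,\rho_i))$. By ($*$),
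\[
W\subset F_0^{-1}(\Delta(y,2\rho_i))\subset N(8).
\]
Using ($*$) again, we see that the star of $W$ lies in $F_0^{-1}(\Delta(y,4\rho_i))$.

In the last two cases the star lies in a member of $\cA_{i-1}$, because $\rho_{i-1}=5\rho_i$. Thus $\cU_2\prec\cU_1\prec\cU_0$. Proposition \ref{Prop:cover} with $d=2$ shows that $\varphi_*$ vanishes on $H_4(M;\Z)$.
\end{proof}

\section{Examples}\label{Sec:examples}

\subsection{Negative curvature}

\begin{proof}[Proof of Corollary \ref{Cor:main}(1)]
Let $g\colon M\to Q$ have nonzero degree, where $Q$ is closed, oriented and negatively curved. The group $G=\pi_1(Q)$ is torsion-free and hyperbolic, and $Q$ is a classifying space for it. Commuting elements of $G$ generate a cyclic group, so the homomorphism $\varphi$ induced by $g$ is atoroidal for every symplectic form on $M$. Since $\varphi_*[M]=\deg(g)[Q]\neq0$, Theorem \ref{Thm:main} excludes a nondegenerate system.
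\end{proof}

In the same way, Theorem \ref{Thm:nonsplit} shows that a compact complex hyperbolic manifold of any complex dimension $n\geqslant2$ has no nondegenerate system satisfying the non-splitting condition.

\subsection{Tori}

\begin{proof}[Proof of Corollary \ref{Cor:main}(2)]
Let $\varphi$ be the identity of $\Z^4$. A map $T^2\to T^4$ that sends the generators to $a,b\in\Z^4$ has area $\omega(a,b)$. If this area is zero, then by hypothesis $a$ and $b$ are linearly dependent, and so they generate a cyclic group. Thus $\varphi$ is atoroidal. Since $\varphi_*[T^4]\neq0$, Theorem \ref{Thm:main} applies.
\end{proof}

The hypothesis holds for all constant symplectic forms outside a countable union of hyperplanes. On the other hand, a rational symplectic form equals $a\,dx_1\wedge dy_1+b\,dx_2\wedge dy_2$ in a suitable basis of the lattice. It then admits the nondegenerate system
\[
f_k=\cos2\pi x_k+\cos2\pi y_k,\qquad k=1,2.
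\]
So the constant symplectic forms on $T^4$ that admit a nondegenerate system form a dense set of measure zero.

\begin{remark}
For the forms in Corollary \ref{Cor:main}(2), a standard leading term argument also excludes all integrable systems given by trigonometric polynomials, whatever their singularities. Equivalently, the corresponding affine Poisson variety $(\mathbb{C}^*)^4$ has no algebraic integrable system.

Indeed, $\{z^a,z^b\}$ is a fixed nonzero multiple of $\omega^{-1}(a,b)\,z^{a+b}$. So the lexicographically leading exponents $a,b$ of two commuting Laurent polynomials satisfy $\omega^{-1}(a,b)=0$. Suppose that $f$ and $g$ commute and are algebraically independent. The polynomials of degree at most $k$ in $f,g$ have $\binom{k+2}{2}$ distinct leading exponents, all in a ball of radius $O(k)$. For large $k$, two of these exponents are linearly independent. The annihilator of their span is a rational Lagrangian plane, contrary to the hypothesis.
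\end{remark}

\end{document}
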